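\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cD}{\overline{\Delta}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\renewcommand{\subset}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[The local isomorphism property for Stein families]{On the local isomorphism property for Stein families: Nishino's theorem fails in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{intro}

By a \emph{Stein family} we mean a surjective holomorphic submersion $f\colon X\to S$ from a Stein manifold to a complex manifold. We put $X_t=f^{-1}(t)$ for $t\in S$ and $X_D=f^{-1}(D)$ for $D\subset S$. Our terminology is borrowed from the compact case \cite{Mee11,Kir18}. Thus two families $X$ and $X'$ over $S$ are \emph{pointwise isomorphic} if $X_t\cong X'_t$ for every $t$. They are \emph{locally isomorphic} at $o\in S$ if $X_D$ and $X'_D$ are biholomorphic over some open neighborhood $D$ of $o$. A Stein family has the \emph{local isomorphism property} at $o$ if it is locally isomorphic at $o$ to every Stein family to which it is pointwise isomorphic. The \emph{trivial} family with fiber $F$ is the projection $S\times F\to S$.

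Among families of compact manifolds, the trivial ones have the local isomorphism property everywhere. This is the theorem of Fischer and Grauert \cite{FG65}. Wehler \cite{Weh77} asked whether the same holds whenever the automorphism groups of the fibers have constant dimension. A positive answer was stated in \cite{Mee11}. Kirschner \cite{Kir18} refuted it with families of K3 surfaces and asked whether the property survives at general, or very general, points of the base. In this direction Li \cite{Li26} shows that two pointwise isomorphic families of non-uniruled projective manifolds over a curve are locally isomorphic over a dense open set.

For noncompact fibers the problem is already serious for trivial families. Some convexity is needed, as one sees by removing the graph of $t\mapsto\bar t$ from $\CC\times\PP^1$. Some restriction on the fiber is needed too, as one sees by projecting the ball in $\CC^2$ to the disc. It is therefore natural to look at Stein families whose fibers are affine algebraic manifolds. In 1969 Nishino \cite{Nis69} proved the basic result: \emph{a Stein family over the disc with all fibers biholomorphic to $\CC$ is trivial}. Yamaguchi \cite{Yam76} extended this to other open Riemann surfaces. Ohsawa \cite{Ohs20a,Ohs20b} gave a proof by $L^2$ methods and obtained generalizations under additional hypotheses. To our knowledge it has remained open whether Nishino's theorem holds with $\CC^n$ in place of $\CC$, even at a general point of the base.

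The algebraic evidence is all positive. An affine algebraic family with fibers $\CC^n$ is generically trivial after a finite base change \cite{KR14}. For $n=2$, a smooth such family over a smooth curve is locally trivial everywhere \cite{Sat83,KZ01}. We show that the holomorphic statement fails for every $n\ge2$, at every point of the base, and that it cannot be rescued by stabilization.

\begin{theo}\label{main}
There is a Stein domain $X\subset\CC\times\CC^2$, Runge in $\CC^3$, whose projection $f\colon X\to\CC$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $t\in\CC$ the fiber $X_t$ is biholomorphic to $\CC^2$.
\item If $D\subset\CC$ is open and $k\ge0$, then no holomorphic map $D\times\CC^k\to X_D$ over $D$ is a submersion at any point.
\item For every connected Stein manifold $Y$, the Stein family $X\times Y\to\CC$ is pointwise isomorphic to the trivial family with fiber $\CC^2\times Y$, but it is not locally isomorphic to it at any point.
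\end{enumerate}
\end{theo}

Taking $Y=\CC^{n-2}$ we see that the trivial family $\CC\times\CC^n\to\CC$ has the local isomorphism property everywhere for $n=1$ and nowhere for $n\ge2$. In particular the Stein counterpart of Kirschner's question has a negative answer. At the other end of the classification of affine manifolds, we prove that the Fischer--Grauert theorem does hold, in all dimensions.

\begin{theo}\label{positive}
Let $F$ be a smooth connected affine variety of log general type. Then every Stein family with all fibers biholomorphic to $F$ is locally trivial at every point of its base.
\end{theo}

Recall that $F$ is of \emph{log general type} if $K_{\bar F}+Z$ is big, where $\bar F$ is a smooth projective compactification with simple normal crossing boundary $Z$. Every smooth variety is covered by Zariski open sets of this kind. Theorem~\ref{positive} does not assume that the family can be compactified.

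Three known techniques enter the proof of Theorem~\ref{main}: sequences of H\'enon-like maps, as in Forn\ae ss's short $\CC^2$ \cite{For04}; the push-out method of Dixon and Esterle \cite{DE86}; and the descending induction by which Rosay and Rudin \cite{RR88} construct unavoidable discrete sets. Removing a discrete set would destroy the Stein property. We place the obstacles instead in a single holomorphic function on $X$, which factors through polynomials of high degree on a countable dense set of fibers. The use of $L^2$ extension in the proof of Theorem~\ref{positive} is modeled on \cite{Ohs20a}.

\section{Construction of the family}
\label{construction}

We write $\Delta(c,r)$ for the open disc in $\CC$ with center $c$ and radius $r$, and $B(r)$ for the closed ball of radius $r$ about the origin of $\CC^2$. The obstacles come from the following elementary fact.

\begin{lemm}\label{onevar}
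Let $\kappa\in\CC\setminus\{0\}$, let $R,M>0$, and let $0<\theta<1$. For all sufficiently large integers $N$ the polynomial
\[
p(w)=w+\kappa(w/R)^N
\]
has the following property. If $w$ is a holomorphic function on a disc $\Delta(0,r)$ with $\abs{w(0)}\le R/2$ and $\abs{p\circ w}\le M$, then $\abs{p\circ w}\le R$ on $\cD(0,\theta r)$.
\end{lemm}
\begin{proof}
We may take $r=1$. Suppose that there are counterexamples $w_N$ for a sequence of exponents $N\to\infty$. For any $\eta>0$ and large $N$ we have $\abs{p(w)}>M$ whenever $\abs w\ge(1+\eta)R$. So a subsequence of the $w_N$ converges locally uniformly to a function $w$ with $\abs w\le R$. As $\abs{w(0)}\le R/2$, the maximum principle gives $\abs w<R$. Hence there is an $R'<R$ such that, far out in the subsequence, $\abs{w_N}\le R'$ on $\cD(0,\theta)$. On this disc we then have $\abs{p\circ w_N}\le R'+\abs\kappa(R'/R)^N\le R$ for large $N$, a contradiction.
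\end{proof}

Let $(t,z_1,z_2)$ be the coordinates of $\CC\times\CC^2$. For $K\subset\CC^3$ and $E\subset\CC$ we abbreviate $K\cap(E\times\CC^2)$ to $K|E$. We put
\[
C_j=\cD(0,j)\times B(j).
\]

The construction is recursive. At stage $j\ge1$ we have polynomials $u_{j-1},u_j$ on $\CC^3$, a number $R_j\ge1$, a polynomially convex compact set $K_j\subset\CC^3$, a finite set $A_{j-1}\subset\CC$, and a radius $0<r_{j-1}\le2^{-j-4}$. With any such finite set and radius we associate
\[
P_i(t)=\prod_{a\in A_i}(t-a),\qquad U_i=\bigcup_{a\in A_i}\Delta(a,r_i).
\]
The data are subject to three conditions:
\begin{enumerate}[label=(\alph*)]
\item $(t,u_j,u_{j-1})$ is an automorphism of $(\CC\setminus A_{j-1})\times\CC^2$;
\item $\abs{u_j}<R_j/2$ on $K_j$;
\item the discs that make up $U_{j-1}$ have pairwise disjoint closures.
\end{enumerate}
We begin with $u_0=z_2$, $u_1=z_1$, $R_1=1$, $K_1=\{0\}$, $A_0=\emptyset$, and $r_0=2^{-5}$. The passage from $j$ to $j+1$ takes four steps, whose order matters.

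\subsection*{Step 1: the bound}
Choose $R_{j+1}\ge R_j+1$ such that
\begin{equation}\label{bound}
\abs{u_j}<R_{j+1}/2\quad\text{on }C_j.
\end{equation}

\subsection*{Step 2: the special fibers}
By (c) the set $\CC\setminus\overline{U}_{j-1}$ is dense in $\CC\setminus U_{j-1}$. So we can choose a nonempty finite set $T_j\subset\CC\setminus\overline{U}_{j-1}$ such that
\begin{equation}\label{net}
\operatorname{dist}(t,T_j)\le\frac{2^{-j}}{8R_{j+1}}\quad\text{for all }t\in\cD(0,j)\setminus U_{j-1}.
\end{equation}
Put $A_j=A_{j-1}\cup T_j$. Choose $r_j\le r_{j-1}/2$ so small that the discs $\Delta(a,r_j)$, $a\in A_j$, have pairwise disjoint closures and that
\begin{equation}\label{disjoint}
\Delta(a,r_j)\cap U_{j-1}=\emptyset\quad\text{for all }a\in T_j.
\end{equation}

\subsection*{Step 3: the polynomial}
For $\epsilon_j>0$ and an integer $N_j\ge2$ define
\begin{equation}\label{recursion}
u_{j+1}=u_j+\epsilon_jP_j(t)\,u_{j-1}+P_{j-1}(t)\,(u_j/R_j)^{N_j}.
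\end{equation}
Where $P_j\ne0$ this equation can be solved for $u_{j-1}$, so (a) holds at stage $j+1$.

On $(\CC\setminus A_j)\times\CC^2$ we use the coordinates $(t,x,y)=(t,u_j,u_{j-1})$ to define an automorphism $\psi_j(t,x,y)=(t,x',y')$ as a composition of two shears:
\[
x'=x-\epsilon_jP_j(t)\,y,\qquad
y'=y-\frac{P_{j-1}(t)}{\epsilon_jP_j(t)}\,(x'/R_j)^{N_j}.
\]
Substituting into \eqref{recursion} we find
\begin{equation}\label{conjugate}
u_{j+1}\circ\psi_j=x'+\epsilon_jP_j(t)\,y=u_j.
\end{equation}

We claim that for $\epsilon_j$ small, and then for all sufficiently large $N_j$,
\begin{alignat}{2}
\abs{u_{j+1}-u_j}&\le2^{-j}&\quad&\text{on }K_j,\label{close-u}\\
\abs{\psi_j-\id}&\le2^{-j}&&\text{on }K_j|(\CC\setminus U_j),\label{close-psi}
\end{alignat}
where distances are measured in the original coordinates of $\CC^3$. Indeed, $K_j|(\CC\setminus U_j)$ is a compact subset of $(\CC\setminus A_j)\times\CC^2$. Hence there is a $\delta>0$ such that \eqref{close-psi} holds as soon as $\abs{x'-x}$ and $\abs{y'-y}$ are at most $\delta$ on this set. Fix $\epsilon_j$ with $\abs{\epsilon_jP_ju_{j-1}}\le\min(\delta,2^{-j-1})$ on $K_j$. By (b) we then have $\abs{u_j/R_j}\le1/2$ and $\abs{x'/R_j}\le3/4$ there. So the remaining terms tend to zero uniformly on the respective compact sets as $N_j\to\infty$, which proves the claim.

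We take $N_j$ so large that, in addition, the conclusion of Lemma~\ref{onevar} holds for each of the finitely many sets of parameters
\begin{equation}\label{parameters}
\kappa=P_{j-1}(a)\ \ (a\in T_j),\qquad R=R_j,\qquad M=2R_{j+1},\qquad
\theta=\frac{1-2^{-j}}{1-2^{-j-1}}.
\end{equation}
Here $\kappa\neq0$ because $T_j$ is disjoint from $A_{j-1}$.

\subsection*{Step 4: the compact set}
Consider the compact set
\begin{equation}\label{L}
L_j=K_j\;\cup\;\psi_j\bigl(C_j|(\CC\setminus U_j)\bigr)\;\cup\;\bigl(C_j|A_{j-1}\bigr).
\end{equation}
We have $\abs{u_{j+1}}<R_{j+1}/2$ on $L_j$. On the first piece this follows from (b) and \eqref{close-u}. On the second it follows from \eqref{bound} and \eqref{conjugate}. On the third it follows from \eqref{bound}, since $u_{j+1}=u_j$ over $A_{j-1}$. The strict inequality persists on a compact neighborhood of $L_j$, and we let $K_{j+1}$ be the polynomial hull of that neighborhood. As $u_{j+1}$ is a polynomial, (b) holds at stage $j+1$. This completes the recursion.

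\medskip
We now define
\[
X=\bigcup_{j\ge1}K_j,\qquad A=\bigcup_{j\ge1}A_j,
\]
and let $f\colon X\to\CC$ be the restriction of $t$. Each $K_j$ lies in the interior of $K_{j+1}$. So $X$ is open and every compact subset of $X$ lies in some $K_j$. Since the $K_j$ are polynomially convex, $X$ is Stein and Runge in $\CC^3$.

By \eqref{close-u} the $u_j$ converge on $X$, locally uniformly, to a holomorphic function $u$. If $a\in T_j$, then $P_i(a)=0$ for all $i\ge j$. Therefore \eqref{recursion} gives
\begin{equation}\label{factor}
u=u_{j+1}=u_j+P_{j-1}(a)\,(u_j/R_j)^{N_j}\quad\text{on }X_a,\qquad a\in T_j.
\end{equation}

\section{Verification of the isomorphism properties}
\label{verification}

We first identify the fibers of $f$. The tool is a version of the push-out method.

\begin{lemm}\label{pushout}
Let $\Omega\subset\CC^2$ be open. Suppose that there are automorphisms $\chi_k$ of $\CC^2$ and radii $\rho_k\to\infty$ such that $\chi_k(B(\rho_k))\subset\Omega$ and $\chi_k\to\id$ locally uniformly on $\Omega$. Then $\Omega$ is biholomorphic to $\CC^2$.
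\end{lemm}
\begin{proof}
By Rouch\'e's theorem we also have $\chi_k^{-1}\to\id$ locally uniformly on $\Omega$. Let $(\Omega_i)$ be an increasing exhaustion of $\Omega$ by relatively compact open sets. We construct automorphisms $\beta_i$ of $\CC^2$ with $\beta_i(B(i))\subset\Omega$, starting with $\beta_1=\chi_k$ for a large $k$ and with $\delta_0=1$.

Given $\beta_i$, choose $0<\delta_i\le\delta_{i-1}/2$ such that $\Omega$ contains the closed $2\delta_i$-neighborhood of $\beta_i(B(i))$. Put $\beta_{i+1}=\chi_k\circ\beta_i$. For $k$ large we have $\beta_i(B(i+1))\subset B(\rho_k)$, whence $\beta_{i+1}(B(i+1))\subset\Omega$, and moreover
\[
\abs{\beta_{i+1}-\beta_i}\le\delta_i\ \text{ on }B(i),\qquad
\abs{\beta_{i+1}^{-1}-\beta_i^{-1}}\le\delta_i\ \text{ on }\Omega_i.
\]
Thus the $\beta_i$ converge locally uniformly to a map $\beta$ on $\CC^2$, which takes values in $\Omega$ by the choice of the $\delta_i$. The $\beta_i^{-1}$ converge locally uniformly on $\Omega$ to a map $\alpha\colon\Omega\to\CC^2$. Passing to the limit we obtain $\alpha\circ\beta=\id$ and $\beta\circ\alpha=\id$.
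\end{proof}

Let $t\in A$. By \eqref{L} the fiber $X_t$ contains $B(j)$ for all large $j$, so $X_t=\CC^2$.

Let $t\notin A$. We claim that $t\notin U_j$ for infinitely many $j$. Otherwise, for every large $j$, there is a unique $a_j\in A_j$ with $\abs{t-a_j}<r_j$. Since $t\in U_j$, condition \eqref{disjoint} at stage $j+1$ shows that $a_{j+1}\notin T_{j+1}$. Hence $a_{j+1}\in A_j$, and $a_{j+1}=a_j$ by uniqueness. As $r_j\to0$, we get $t\in A$, a contradiction.

Now let $j$ run through the indices with $j\ge\abs t$ and $t\notin U_j$. The map $\psi_j$ restricts to an automorphism of $\{t\}\times\CC^2$ that sends $B(j)$ into $X_t$, by \eqref{L}. These automorphisms tend to the identity locally uniformly on $X_t$, by \eqref{close-psi}. So Lemma~\ref{pushout} yields $X_t\cong\CC^2$. This proves part (i) of Theorem~\ref{main}. It also shows that $X$ is connected, since $f$ is an open surjection with connected fibers.

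We turn to the absence of local trivializations.

\begin{lemm}\label{trap}
Let $D\subset\CC$ be open and let $\Phi\colon D\times\CC\to X_D$ be a holomorphic map over $D$. Then $u(\Phi(t,\zeta))$ does not depend on $\zeta$.
\end{lemm}
\begin{proof}
Put $h=u\circ\Phi$ and fix a closed disc $\cD(c,\rho)\subset D$. Choose $j_0\ge1$ such that
\begin{equation}\label{j0}
2^{-j_0}<\rho,\qquad\cD(c,\rho)\subset\Delta(0,j_0),\qquad
\Phi\bigl(\cD(c,\rho)\times\{0\}\bigr)\subset K_{j_0}.
\end{equation}
For $j\ge j_0$ let
\[
Q_j=\cD(c,\rho-2^{-j})\times\cD(0,1-2^{-j}).
\]
We prove the implication
\begin{equation}\label{descent}
\abs h\le2R_{j+1}\text{ on }Q_{j+1}\quad\Longrightarrow\quad\abs h\le2R_j\text{ on }Q_j.
\end{equation}
Assume the left side, write $d=2^{-j}$, and fix $\zeta$ with $\abs\zeta\le1-d$.

Consider first a point $a\in T_j$ with $\abs{a-c}\le\rho-d/2$. The function $w=u_j\circ\Phi(a,\cdot)$ satisfies $\abs{w(0)}<R_j/2$, by (b) and \eqref{j0}. By \eqref{factor} we have
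\[
h(a,\cdot)=w+P_{j-1}(a)(w/R_j)^{N_j},
\]
and this function is bounded by $2R_{j+1}$ on $\Delta(0,1-d/2)$. Lemma~\ref{onevar}, with the parameters \eqref{parameters}, gives $\abs{h(a,\zeta)}\le R_j$.

Consider next a point $t\notin U_{j-1}$ with $\abs{t-c}\le\rho-7d/8$. By \eqref{net} there is an $a\in T_j$ with $\abs{t-a}\le d/(8R_{j+1})\le d/8$. Both $t$ and $a$ lie in $\cD(c,\rho-3d/4)$. On that disc Cauchy's estimate gives $\abs{\partial_th(\cdot,\zeta)}\le8R_{j+1}/d$. Therefore
\[
\abs{h(t,\zeta)}\le\abs{h(a,\zeta)}+1\le R_j+1\le2R_j.
\]

Consider finally a point $t\in U_{j-1}$ with $\abs{t-c}\le\rho-d$. The disc of $U_{j-1}$ that contains $t$ has radius at most $d/16$. So its closure lies in $\cD(c,\rho-7d/8)$, and by (c) its boundary misses $U_{j-1}$. The previous case and the maximum principle give $\abs{h(t,\zeta)}\le2R_j$. This proves \eqref{descent}.

The function $h$ is bounded on $\cD(c,\rho)\times\cD(0,1)$ and $R_j\to\infty$. So the left side of \eqref{descent} holds for all large $j$. By descending induction $\abs h\le2R_{j_0}$ on $Q_{j_0}$. Now observe that \eqref{j0} involves only the restriction of $\Phi$ to $D\times\{0\}$. The same $j_0$ therefore serves for each of the maps $(t,\zeta)\mapsto\Phi(t,\lambda\zeta)$, $\lambda\in\CC$. It follows that the entire function $h(c,\cdot)$ is bounded by $2R_{j_0}$, hence constant. As $c\in D$ was arbitrary, the lemma is proved.
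\end{proof}

Let $\Phi\colon D\times\CC^k\to X_D$ be holomorphic over $D$. Applying Lemma~\ref{trap} to the lines through the origin of $\CC^k$, we see that $u\circ\Phi$ is a function of $t$ alone. If $\Phi$ were a submersion at some point, then $\partial u/\partial z_1$ and $\partial u/\partial z_2$ would vanish on a nonempty open subset of $X$, hence on all of $X$. But for $a\in T_1$, equation \eqref{factor} says that $u=z_1+z_1^{N_1}$ on $X_a$. This contradiction proves (ii).

For (iii), the pointwise isomorphism follows from (i). Let $r$ be the largest rank attained at any point by a holomorphic map $\gamma\colon\CC^l\to Y$, where $l\ge0$ is arbitrary, and fix a $\gamma$ that attains it. Suppose that $\Psi\colon D\times\CC^2\times Y\to X_D\times Y$ is a biholomorphism over a nonempty open set $D$. Composing $\Psi$ with $\id\times\id\times\gamma$ gives a map $D\times\CC^{2+l}\to X_D\times Y$ whose restriction to a fiber has rank $r+2$ at some point. However, the $X$-component of this restriction has rank at most $1$ by (ii), and its $Y$-component has rank at most $r$. This contradiction completes the proof of Theorem~\ref{main}.

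\section{Fibers of log general type}
\label{loggeneral}

We now prove Theorem~\ref{positive}. For a holomorphic $m$-canonical form $s$ on a complex manifold $Y$, the expression $\abs s^{2/m}$ is a measure. We put
\[
\norm s=\int_Y\abs s^{2/m},\qquad V_m(Y)=\{s:\norm s<\infty\}.
\]
The vector space $V_m(Y)$ is a biholomorphic invariant. We use three known results.

\begin{enumerate}[label=(\Alph*)]
\item (Sakai \cite{Sak77}.) If $F=\bar F\setminus Z$ with $\bar F$ smooth projective and $Z$ a simple normal crossing divisor, then $V_m(F)=H^0(\bar F,mK_{\bar F}+(m-1)Z)$.
\item (Ohsawa--Takegoshi \cite{OT87}; see also \cite{GZ15}.) Let $\Omega$ be a Stein manifold with a holomorphic submersion to the unit polydisc $S$. Let $L$ be a line bundle on $\Omega$ with a semipositive singular Hermitian metric. Then every square integrable section of $K_{\Omega_0}\otimes L$ extends to a section of $K_{\Omega/S}\otimes L$ whose squared $L^2$ norm is at most $C$ times as large. The constant $C$ depends only on $\dim S$.
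\item (The cross theorem \cite{AZ01,Ngu05}.) Let $S$ be a polydisc, $E\subset S$ a nonpluripolar set, $F$ a smooth connected affine variety, and $U\subset F$ a nonempty open set. Let $h$ be holomorphic on $S\times U$, and suppose that $h(t,\cdot)$ extends holomorphically to $F$ for each $t\in E$. Then $h$ extends holomorphically to $S\times F$.
\end{enumerate}
In general the cross theorem gives an extension to the set where the relative extremal functions of $E$ and $U$ have sum less than $1$. In (C) the first of these functions is less than $1$ everywhere. The second vanishes, because bounded plurisubharmonic functions on $F$ are constant.

The next lemma and its proof go back to Berndtsson and P\u aun \cite{BP10}.

\begin{lemm}\label{extension}
Let $X\to S$ be a Stein family with connected fibers over the unit polydisc. Every $s_0\in V_m(X_0)$ extends to a holomorphic section $s$ of $K_{X/S}^m$ such that $s_t\in V_m(X_t)$ for almost all $t$.
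\end{lemm}
\begin{proof}
Assume $s_0\ne0$, and let $\Omega$ be a relatively compact Stein domain in $X$ that meets $X_0$. Cartan's Theorem B provides an extension $\sigma_0$ of $s_0$ to $X$. Given $\sigma_k$, apply (B) on $\Omega$ to $L=K_{X/S}^{m-1}$ with the metric $\abs{\sigma_k}^{-2(m-1)/m}$. We obtain an extension $\sigma_{k+1}$ with
\[
\int_\Omega\abs{\sigma_{k+1}}^2\abs{\sigma_k}^{-2(m-1)/m}\le C\norm{s_0}.
\]
By H\"older's inequality the numbers $c_k=\int_\Omega\abs{\sigma_k}^{2/m}$ satisfy $c_{k+1}\le(C\norm{s_0})^{1/m}c_k^{1-1/m}$. Since $c_0$ is finite, $c_k\le2C\norm{s_0}$ for large $k$. Letting $\Omega$ exhaust $X$ and using Montel's theorem, we find an extension $s$ with $\int_X\abs s^{2/m}<\infty$. Fubini's theorem finishes the proof.
\end{proof}

Let $F$ be as in Theorem~\ref{positive}, of dimension $n\ge1$. Since $K_{\bar F}+Z$ is big, (A) allows us to fix $m$ such that a basis $e=(e_0,\dots,e_N)$ of $V_m(F)$ defines a birational map $[e]$ from $F$ onto a projective variety $\Sigma\subset\PP^N$. Let $F^\circ\subset F$ be a dense Zariski open set on which $e\neq0$ and which $[e]$ maps isomorphically onto a Zariski open set $\Sigma^\circ\subset\Sigma$.

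The variety $\Sigma$ need not remember the boundary of $F$, so we refine it. Let $s$ be an $(N+1)$-tuple of holomorphic $m$-canonical forms on an $n$-dimensional manifold $Y$. In local coordinates write $s=\sigma\,(dy)^m$, where $\sigma$ has values in $\CC^{N+1}$, and put
\[
W(s)=\sigma\wedge\partial_1\sigma\wedge\dots\wedge\partial_n\sigma\;(dy)^{m(n+1)+1}.
\]
This does not depend on the coordinates, and $W(\lambda s)=\lambda^{n+1}W(s)$ for every holomorphic function $\lambda$. It is nonzero exactly where $s\ne0$ and $[s]$ is an immersion. Evaluation on $n$-vectors gives a map from the total space of the anticanonical bundle,
\[
\hat s\colon K_Y^{-1}\to\mathbb E\coloneqq\CC^{N+1}\oplus{\textstyle\bigwedge^{n+1}}\CC^{N+1},\qquad
\hat s(\xi)=\bigl(s(\xi),W(s)(\xi)\bigr).
\]
The assignment $s\mapsto\hat s$ is equivariant for $G=\mathrm{GL}_{N+1}(\CC)$. Let $\Gamma\subset\mathbb E$ be the Zariski closure of the image of $\hat e$, an irreducible variety. Let $H\subset G$ be its stabilizer.

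\begin{lemm}\label{recognition}
Suppose that $\hat s$ has values in $\Gamma$. Let $y\in Y$ be a point with $W(s)(y)\ne0$ and $[s](y)\in\Sigma^\circ$. Then near $y$ the map $q=[e]^{-1}\circ[s]$ is a local biholomorphism to $F^\circ$ with $q^*e=s$.
\end{lemm}
\begin{proof}
Near $y$ the map $[s]$ is an immersion into $\Sigma^\circ$. So $q$ is a local biholomorphism and $q^*e=\lambda s$ for a nowhere vanishing function $\lambda$.

Let $O\subset\mathbb E$ be the Zariski open set of all $(v,w)$ with $v\ne0$ and $[v]\notin\Sigma\setminus\Sigma^\circ$. On the complement of the zero section in $K_{F^\circ}^{-1}$, the first component of $\hat e$ is an $m$-fold covering of the punctured cone over $\Sigma^\circ$. Hence $\hat e$ maps this complement properly to $O$, and its image is all of $\Gamma\cap O$. For a nonzero $n$-vector $\xi$ near $y$ we thus have $\hat s(\xi)=\hat e(c\,q_*\xi)$ for some $c\ne0$. Comparing the two components gives
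\[
c^m\lambda=1,\qquad c^{m(n+1)+1}\lambda^{n+1}=1.
\]
So $c=1$ and $\lambda=1$.
\end{proof}

\begin{lemm}\label{selfmaps}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A holomorphic map $\phi$ from a domain in $F$ to $F$ with $\phi^*e=e$ is the inclusion.
\item For each $\gamma\in H$ there is a birational self-map $b_\gamma$ of $F$ with $b_\gamma^*e=\gamma e$. The group $H$ is finite.
\item A holomorphic map $\phi\colon F\to F$ that is injective on $F^\circ$ is an automorphism.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) The Jacobian of $\phi$ is not identically zero, so $\phi$ maps some nonempty open subset of $F^\circ$ into $F^\circ$. There $[e]\circ\phi=[e]$, so $\phi=\id$. Now apply the identity theorem.

(ii) The element $\gamma$ preserves $\Sigma$. Lemma~\ref{recognition}, applied to $s=\gamma e$ at a general point of $F$, shows that $b_\gamma=[e]^{-1}\circ\gamma\circ[e]$ has the required property. Birational maps preserve $\norm\cdot$, so $\norm{(\gamma e)_i}=\norm{e_i}$ for all $i$. On the finite-dimensional space $V_m(F)$ the function $\norm\cdot$ is continuous, homogeneous of degree $2/m$, and positive away from zero. Hence $H$ is a bounded set of matrices. Being a complex algebraic group, it is finite.

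(iii) By injectivity $\norm{\phi^*e_i}\le\norm{e_i}$, and the forms $\phi^*e_i$ are linearly independent. So $\phi^*e=\gamma e$ for some $\gamma\in G$. From $\gamma\hat e=\hat e\circ\phi_*$ we get $\gamma\Gamma\subset\Gamma$, whence $\gamma\in H$. If $k$ is the order of $\gamma$, then $(\phi^k)^*e=e$, and $\phi^k=\id$ by (i).
\end{proof}

Now let $f\colon X\to S$ be a Stein family with biholomorphisms $g_t\colon F\to X_t$ for all $t\in S$. No regularity in $t$ is assumed. The inverse image of a Stein open subset of $S$ is Stein. So we may take $S$ to be the unit polydisc, and we have to trivialize $f$ near $0$. We will shrink $S$ to smaller polydiscs about $0$ when necessary.

By Lemma~\ref{extension} the tuple $(g_0^{-1})^*e$ extends to a tuple $s$ of sections of $K_{X/S}^m$ whose restriction $s_t$ has entries in $V_m(X_t)$ for all $t$ in a set $S'\ni0$ of full measure. After shrinking $S$, these entries are linearly independent for every $t$. Hence
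\begin{equation}\label{gamma}
g_t^*s_t=\gamma_te\quad\text{with }\gamma_t\in G,\qquad t\in S',
\end{equation}
and $\gamma_0=1$.

Our first aim is to arrange that $\gamma_t\in H$. Let $\mathcal P$ be the space of polynomials on $\mathbb E$ of degree at most $d$. Take $d$ so large that $\Gamma$ is the zero set of the subspace $I\subset\mathcal P$ of polynomials vanishing on it. The stabilizer of $I$ in $G$ is then $H$. Let $l$ be the codimension of $I$. Choose $\xi_1,\dots,\xi_l\in K_{X_0}^{-1}$ such that $I$ is the common kernel of the evaluations at the points $\hat s_0(\xi_i)$. Extend the $\xi_i$ to local holomorphic sections $\xi_i(t)$ of $K_{X/S}^{-1}\to S$. For $t$ near $0$ the spaces
\[
J_t=\{p\in\mathcal P: p(\hat s_t(\xi_i(t)))=0\text{ for }i=1,\dots,l\}
\]
have codimension $l$ and define a holomorphic map to a Grassmannian.

For $t\in S'$ we have $J_t\supseteq\gamma_tI$ by \eqref{gamma}, and so $J_t=\gamma_tI$. As $S'$ is dense, every $J_t$ lies in the closure of the orbit $GI$. The orbit is open in its closure and contains $J_0$, so $J_t\in GI$ for all $t$ near $0$. Since $G\to GI$ is a covering, we can write $J_t=\beta(t)I$ with $\beta$ holomorphic and $\beta(0)=1$. We shrink $S$ and replace $s$ by $\beta^{-1}s$. Then $\gamma_t\in H$ for all $t\in S'$. By continuity, $\hat s_t$ has values in $\Gamma$ for all $t\in S$.

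Fix $x\in F^\circ$. The map $(f,[e]^{-1}\circ[s])$ is a local biholomorphism from a neighborhood of $g_0(x)$ in $X$ to $S\times F$. After a last shrinking of $S$, its inverse is an open embedding $\Psi\colon S\times U_0\to X$ over $S$, where $U_0$ is a neighborhood of $x$. By Lemma~\ref{recognition} we have $\Psi_t^*s_t=e$ for all $t$.

Since $H$ is finite, there is a $\gamma\in H$ such that $E=\{t\in S'\cap S:\gamma_t=\gamma\}$ is not a null set. In particular $E$ is not pluripolar. Choose a domain $U\subset F$ that $b_\gamma$ maps biholomorphically into $U_0$, and put $\Phi=\Psi\circ(\id\times b_\gamma)$ on $S\times U$. Then
\begin{equation}\label{pullback}
\Phi_t^*s_t=\gamma e\quad\text{for all }t\in S.
\end{equation}
For $t\in E$, equations \eqref{gamma} and \eqref{pullback} give $(g_t^{-1}\circ\Phi_t)^*e=e$. So $\Phi_t=g_t$ on $U$ by Lemma~\ref{selfmaps}(i), and thus $\Phi_t$ extends to $F$.

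Embed $X$ as a closed submanifold of a complex Euclidean space and apply (C) to the components of $\Phi$. We obtain a holomorphic extension of $\Phi$ to $S\times F$. By the identity theorem it takes values in $X$, it is a map over $S$, and it satisfies \eqref{pullback}.

Finally let $t\in S$ be arbitrary. By \eqref{pullback} we have $[s_t]\circ\Phi_t=\gamma\circ[e]$ on $F^\circ$, so $\Phi_t$ is injective there. By Lemma~\ref{selfmaps}(iii) the map $g_t^{-1}\circ\Phi_t$ is an automorphism of $F$. Hence $\Phi\colon S\times F\to X$ is a holomorphic bijection, and therefore a biholomorphism. This proves Theorem~\ref{positive}.

\section{Closing remarks}

The family of Theorem~\ref{main} should be compared with Demailly's $\CC^2$-bundles over the disc and the plane \cite{Dem78}. Those are locally trivial and not Stein, while ours is Stein and nowhere locally trivial. By part (ii) our submersion admits no fiber-dominating spray over any nonempty open subset of the base, although each fiber is a Euclidean space.

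Kirschner's K3 families differ only along a divisor in the base. Our obstruction, in contrast, needs special fibers that accumulate along curves, and it says nothing about a single exceptional point. Is a Stein family with fibers $\CC^2$ over the disc trivial if it is trivial over the punctured disc? A test case is the hypersurface $ty=g(z_1,z_2)$ of Derksen and Kutzschebauch \cite{DK98}, where $g$ defines a properly embedded line in $\CC^2$ that cannot be straightened. We also do not know whether the total space $X$ of Section~\ref{construction} can be biholomorphic to $\CC^3$.

Theorems~\ref{main} and \ref{positive} do not cover all affine fibers. Among the first cases that they leave undecided are $\CC\times\CC^*$ and $\CC^*\times\CC^*$.

\end{document}
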